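\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\Re{\operatorname{Re}}

\begin{document}
\title[The admissible maximal function]
{The admissible maximal function on a general domain of finite type in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any smoothly bounded domain of $\C^n$ we prove the $H^p$ maximal estimate, $0<p<\infty$, over approach regions swept out by polynomial discs of bounded degree. This carries to all pseudoconvex domains of finite type the maximal theorems known in $\C^2$ \cite{NSW81} and for convex domains \cite{DBF98}.
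\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper, $D\subset\subset\C^n$ is a domain with $C^\infty$ boundary. We fix a smooth defining function $r$ on $\C^n$, with $|r|\le1$, which equals the signed distance near $\partial D$ and is constant near infinity. We put $\delta=-r$ on $D$. For $\zeta\in\partial D$, let $\nu=\nu(\zeta)\in\C^n$ be the outer unit normal and let $\zeta^s=\zeta-s\nu$. The Hardy space $H^p(D)$ consists of the holomorphic functions with
$$
\|F\|_p^p:=\sup_{0<s<s_*}\int_{\partial D}|F(\zeta^s)|^p\,dS(\zeta)<\infty,
$$
where $s_*$ is small and $dS$ is surface measure. The problem is to find the regions $\Gamma(\zeta)\subset D$ in which the size of $F$ is controlled by its boundary values.

\begin{Def}
A family of regions $\Gamma(\zeta)$ satisfies the \emph{maximal estimate} in $H^p$ if
\begin{equation}\label{1.1}
\int_{\partial D}\ \sup_{w\in\Gamma(\zeta)}|F(w)|^p\,dS(\zeta)\le C\|F\|_p^p\qquad\text{for all }F\in H^p(D).
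\end{equation}
\end{Def}

Nontangential cones satisfy \eqref{1.1} because $|F|^p$ is subharmonic. Kor\'anyi \cite{Ko69} for the ball, and Stein \cite{S72} in general, showed that the regions may have width $\delta^{1/2}$ in the complex tangential directions. Where the Levi form degenerates, wider regions are expected.

In \cite{NSW81}, Nagel, Stein and Wainger obtained such regions on domains of finite type from the balls attached to the complex tangential vector fields. In $\C^2$ these are the right ones; see \cite{HS83} and \cite{Mi10} for their sharpness. In higher dimension these balls have a single width for all complex tangential directions.

In \cite{DBF98}, Di Biase and Fischer found regions whose width depends on the direction when $D$ is convex of finite type, using the polydiscs of McNeal \cite{M94}. Krantz \cite{Kr91} proposed a general definition by means of the Kobayashi metric.

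The proofs of \eqref{1.1} in these works need a family of balls which makes $\partial D$ a space of homogeneous type and is compatible with the regions. No such family reflecting the complex geometry in every direction is available on a general domain of finite type. This restriction is discussed in \cite{Kr06}, and to our knowledge the problem has remained open there.

We dispense here with balls and covering lemmas. The regions are defined by discs which stay close to the boundary, of the kind used by Catlin \cite{C83} to test subelliptic estimates. Let $\Delta$ be the unit disc and $\cP_d$ the space of polynomial maps $\C\to\C^n$ of degree $\le d$.

\begin{Def}\label{d1.2}
For an integer $m\ge1$, the region $\Gamma_m(\zeta)$ is the set of $w\in D$ for which there is $\gamma\in\cP_m$ with $\gamma(0)=\zeta$, $\gamma(1)=w$ and
\begin{align}
|r\circ\gamma|&<m\,\delta(w)\quad\text{on }\bar\Delta,\label{1.2}\\
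|\gamma-\zeta|&<m\,\delta(w)^{1/m}\quad\text{on }\bar\Delta.\label{1.3}
\end{align}
\end{Def}

\begin{Rem}
The regions increase with $m$ and exhaust $D$. The set $B_m(w)=\{\zeta: w\in\Gamma_m(\zeta)\}$ is open, so the supremum in \eqref{1.1} is lower semicontinuous. Up to a change of $m$, the regions are invariant under biholomorphisms which extend to diffeomorphisms of the closures (Remark~\ref{r2.4}).
\end{Rem}

\begin{Rem}
Stein's regions lie in some $\Gamma_m(\zeta)$: take $\gamma$ affine. In $\C^2$ and in the convex case, the regions of finite type domains can be written as $\{w: w\in Q(\zeta,a\delta(w))\}$, where $Q(\zeta,s)$ is the polydisc of \cite{C89} or of \cite{M94}. It is a polydisc in polynomial coordinates of bounded degree, its diameter is at most a power of $s$, and $|r|\le Cs$ on it. Hence these regions also lie in some $\Gamma_m(\zeta)$.
\end{Rem}

Our main theorem requires neither pseudoconvexity nor finite type.

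\begin{Thm}\label{t1.1}
For every $m\ge1$ and $0<p<\infty$, the regions $\Gamma_m$ satisfy the maximal estimate \eqref{1.1}, with $C=C(D,m,p)$. Moreover, for $F\in H^p(D)$ and almost every $\zeta\in\partial D$, the limit of $F(w)$ as $w\to\zeta$ within $\Gamma_m(\zeta)$ exists.
\end{Thm}

In the case of principal interest, only the distance of the disc from the boundary matters.

\begin{Thm}\label{t1.2}
Let $D$ be pseudoconvex of finite D'Angelo type, or let $\partial D$ be real analytic. Then Theorem~\ref{t1.1} remains true when \eqref{1.3} is omitted from Definition~\ref{d1.2}.
\end{Thm}

\begin{Cor}\label{c1.1}
For $F\in H^p(D)$ and $w\in D$ we have $|F(w)|^p\,S(B_m(w))\le C\|F\|_p^p$. In particular the Szeg\H o kernel satisfies $K(w,w)\le C/S(B_m(w))$.
\end{Cor}
\begin{proof}
The integrand in \eqref{1.1} is at least $|F(w)|^p$ on $B_m(w)$. For the kernel, take $p=2$ and the supremum over the unit ball of $H^2(D)$.
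\end{proof}

\begin{Exa}
Let $D=\{|z_3|^2+\varphi<1\}$ with $\varphi=|z_1|^6+|z_1z_2|^2+|z_2|^6$, a bounded version of the domain of Herbort \cite{He83}. At $\zeta=(0,0,1)$ the balls of the vector fields have complex tangential width $\delta^{1/4}$. Affine discs show that, for $m$ large, $\Gamma_m(\zeta)$ contains
$$\{w\in D:\ |1-w_3|+\varphi(w_1,w_2)<a\,\delta(w)\}.$$
The sections of this set are crosses, of length $\delta^{1/6}$ along both axes. For $w=(0,0,1-s)$, affine discs also give $S(B_m(w))\ge c\,s^2\log(1/s)$. Thus Corollary~\ref{c1.1} detects the logarithmic factor that Herbort found for the Bergman kernel.
\end{Exa}

We do not claim that the $\Gamma_m$ are the largest possible regions on every domain. However, the bound on the degree cannot be removed.

\begin{Thm}\label{t1.3}
Let $D=\{|z_3|^2+|z_1|^{12}+|z_1^2z_2|^2+|z_2|^{12}<1\}$ and $0<\alpha<1$. Let $\Lambda_\alpha(\zeta)$ consist of the points $\gamma(t)$, where $|t|\le\alpha$ and $\gamma:\Delta\to D$ is holomorphic with $\gamma(0)=\zeta^s$ for some $0<s<s_*$. Then the regions $\Lambda_\alpha$ fail the maximal estimate in $H^2$. Consequently, so do the neighborhoods of the normals in the Kobayashi distance, of any positive radius.
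\end{Thm}

The proof of Theorem~\ref{t1.1} has three steps. We first replace the supremum over all discs through a point by a maximum over a few discs which depend semialgebraically on the point. We then integrate over the point. The Jacobian which appears is a polynomial in the parameter of the disc, and the multiplicity is bounded. We borrow this use of semialgebraic sections from the work of Katz and Rogers \cite{KR18} on the Kakeya problem; for holomorphic functions it entails no loss. Finally, we sum over dyadic strips along the boundary by a Littlewood--Paley inequality.

Section 2 collects the elementary geometry of polynomial discs. Section 3 contains the first two steps. Theorems \ref{t1.1}, \ref{t1.2} and \ref{t1.3} are proved in Sections 4, 5 and 6.

\section{Polynomial discs near the boundary}
We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $D$ and on the fixed parameters. There is $\rho_0>0$ such that, for all $\zeta\in\partial D$,
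\begin{equation}\label{2.1}
\tfrac12\le \frac{\partial r}{\partial\nu(\zeta)}\le1\quad\text{on the ball of radius $\rho_0$ about $\zeta$.}
\end{equation}

\begin{Lem}\label{l2.1}
Let $\gamma\in\cP_d$ and $0<s\le1$, and suppose that $|r\circ\gamma|+|\gamma-\gamma(0)|^m\le Bs$ on $\bar\Delta$. There is $C_1=C_1(D,d,m,B)\ge1$ such that, for $R\ge1$,
$$
|r\circ\gamma|+|\nabla(r\circ\gamma)|+|\gamma-\gamma(0)|^m\le C_1sR^{C_1}\quad\text{on }\{|t|\le R\}.
$$
\end{Lem}
\begin{proof}
By Cauchy's estimates, $|\gamma-\gamma(0)|+|\gamma'|\lesssim s^{1/m}R^d$ for $|t|\le R$. Let $T$ be the Taylor polynomial of $r$ at $\gamma(0)$ of degree $m-1$. Then $(r-T)\circ\gamma$ and its gradient are $O(sR^{dm})$ for $|t|\le R$. In particular the real polynomial $T\circ\gamma$, of degree $\le dm$, is $O(s)$ on $\Delta$. Hence its coefficients are $O(s)$.
\end{proof}

It is convenient to work with discs inside $D$, centered on the normal. Fix $m$, $d$ and $A\ge8$. For a real function $\varrho$ and $\gamma\in\cP_d$, put $s=-\varrho(\gamma(0))$ and define the \emph{margin}
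$$
\mu_\varrho(\gamma)=\min_{|t|\le1}\ \min\Big\{-\varrho(\gamma(t))-\frac sA,\ \ As+\varrho(\gamma(t)),\ \ As-|\gamma(t)-\gamma(0)|^m\Big\}.
$$
For $z\in D$ let
$$\cD(z)=\{\gamma\in\cP_d:\ \gamma(0)=z,\ \mu_r(\gamma)\ge0\}.$$
Thus the discs of $\cD(z)$ lie in $D$ and satisfy $\delta(z)/A\le\delta\circ\gamma\le A\delta(z)$.

\begin{Lem}\label{l2.2}
Given $m$, there are $d$, $A\ge8$ and $\alpha_0\in[\frac12,1)$ with the following property. If $w\in\Gamma_m(\zeta)$ and $\delta(w)$ is small, then $w=\gamma(\alpha_0)$ for some $\gamma\in\cD(\zeta^s)$ with $\delta(w)\le s\le(2m+1)\delta(w)$.
\end{Lem}
\begin{proof}
Let $\gamma_0$ be as in Definition~\ref{d1.2}, and put $h=\delta(w)$. Since $r(\gamma_0(1))=-h$, Lemma~\ref{l2.1} gives a constant $0<\rho<1$ such that $r\circ\gamma_0\le-h/2$ for $|t-1|\le\rho$. Choose $d\ge m$ so that $q(t)=(\frac{1+t}2)^d$ satisfies $|q|\le\frac12$ on $\bar\Delta\setminus\{|t-1|\le\rho\}$. Set
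$$\gamma_1=\gamma_0-(2m+1)h(1-q)\nu.$$
Then $\gamma_1(1)=w$, and $\gamma_1(0)=\zeta^s$ with $s=(2m+1)(1-2^{-d})h$. On $\bar\Delta$,
$$
r\circ\gamma_1=r\circ\gamma_0-(2m+1)h\Re(1-q)+O(h^{1+1/m}).
$$
We have $\Re(1-q)\ge0$ on $\bar\Delta$, and $\Re(1-q)\ge\frac12$ where $|t-1|>\rho$. Hence $r\circ\gamma_1\le-h/3$ on $\bar\Delta$ for $h$ small. Applying Lemma~\ref{l2.1} to $\gamma_1$, we find $\alpha_0\in[\frac12,1)$ such that
$$-Ch\le r\circ\gamma_1\le-h/4,\qquad |\gamma_1-\zeta^s|^m\le Ch\qquad\text{for }|t|\le1/\alpha_0.$$
Take $\gamma(t)=\gamma_1(t/\alpha_0)$ and $A$ large.
\end{proof}

From now on $d,A,\alpha_0$ are those of Lemma~\ref{l2.2}. The next lemma says that a disc which is pushed inward can be dilated by a power of the ratio of the depths. This gain makes the sum over the strips converge.

\begin{Lem}\label{l2.3}
There is $c>0$ such that the following holds for $s_0$ small. Let $0<s\le\sigma\le s_0$ and $\gamma\in\cD(\zeta^s)$. Then for some $R=R(\sigma/s)\ge\max\{1,c(\sigma/s)^c\}$, the disc
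$$\gamma_\sigma(t)=\gamma(Rt)-(\sigma-s)\nu$$
belongs to $\cD(\zeta^\sigma)$, and $\mu_r(\gamma_\sigma)\ge(\sigma-s)/4$.
\end{Lem}
\begin{proof}
Take $C_1$ from Lemma~\ref{l2.1} with $B=2A$. Put
$$R=\max\big\{1,(\sigma/16C_1s)^{1/C_1}\big\},\qquad h=\sigma-s.$$
For $|t|\le1$, both $\gamma(Rt)$ and $\gamma_\sigma(t)$ lie within $O(\sigma^{1/m})$ of $\zeta$. So \eqref{2.1} gives
$$
-r(\gamma(Rt))+h/2\le-r(\gamma_\sigma(t))\le-r(\gamma(Rt))+h.
$$
If $R=1$, the three quantities in the definition of $\mu_r(\gamma_\sigma)$ are at least $h/2-h/A$, $(A-1)h$ and $Ah$.

If $R>1$, then $h\ge15\sigma/16$ and $|r(\gamma(Rt))|+|\gamma(Rt)-\zeta^s|^m\le\sigma/16$. The three quantities are then at least $h/2-3\sigma/16$, $A\sigma-h-\sigma/16$ and $A\sigma-\sigma/16$. In both cases each of them is at least $h/4$.
\end{proof}

\begin{Rem}\label{r2.4}
Let $\Phi:D\to D'$ be biholomorphic and extend to a diffeomorphism of neighborhoods of the closures. Its Taylor polynomial $T$ of degree $m$ at $\zeta\in\partial D$ is holomorphic. If $\gamma$ is as in Definition~\ref{d1.2} and $\delta(w)$ is small, the polynomial disc $T(\gamma(t))+t(\Phi(w)-T(w))$ joins $\Phi(\zeta)$ to $\Phi(w)$ and differs from $\Phi\circ\gamma$ by $O(\delta(w))$. Hence $\Phi$ maps $\Gamma_m(\zeta)$ into the region $\Gamma_{m'}(\Phi(\zeta))$ of $D'$, with $m'$ independent of $\zeta$.
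\end{Rem}

\section{The basic estimates on semialgebraic families of discs}
We use the following standard facts on semialgebraic sets \cite{BCR98}: the Tarski--Seidenberg theorem, cylindrical decomposition into cells, the existence of semialgebraic selections, the smoothness of a semialgebraic map off a set of lower dimension, and the uniform bound on the number of connected components in a semialgebraic family.

We begin with a Bernstein inequality for algebraic functions. Inequalities of this kind are studied in \cite{RY97}; the argument below is that of \cite{FY15}.

\begin{Lem}\label{l3.1}
Let $\psi=(\psi_1,\dots,\psi_b)$ be holomorphic on a disc $B\subset\C$ of radius $\rho$. Suppose that each $\psi_j$ satisfies a nontrivial polynomial equation $p_j(x,\psi_j(x))=0$ of degree $\le N$. Let $B'$ be the concentric closed disc of radius $\rho/2$, and $I\subset B'$ a segment of length $\ge\rho/10$. Then for every polynomial $P$ of degree $\le k$, $k\ge1$,
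$$\sup_{B'}|P\circ\psi|\le e^{Ck}\sup_I|P\circ\psi|,\qquad C=C(b,N).$$
\end{Lem}
\begin{proof}
We may assume that $B=\Delta$ and $f=P\circ\psi\not\equiv0$. The graph of $\psi$ lies in an irreducible algebraic curve of degree $\le N^b$. By B\'ezout's theorem, $f=Qg$, where $Q$ is a polynomial of degree $\le Ck$ and $g$ has no zeros in $\Delta$. Apply B\'ezout's theorem again, to the equation $P(\psi(x))=aQ(x)$. It shows that $g$ is either constant or takes no value more than $q$ times, with $q\le Ck$. For such a zero-free function, \cite[Theorem 5.1]{Ha94} states that
$$|g(x)/g(0)|^{\pm1}\le\Big(\frac{1+|x|}{1-|x|}\Big)^{2q}.$$
It remains to use the classical inequality $\sup_\Delta|Q|\le C^{\deg Q}\sup_I|Q|$.
\end{proof}

The next proposition provides norming sets of polynomial cardinality, as in \cite{CL08}. The point is that all their elements, for all degrees, come from one semialgebraic map. The division into annuli in the proof is a simple instance of the one in \cite{BN19}.

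\begin{Pro}\label{p3.2}
Let $X\subset\R^a\times\R^b$ be semialgebraic with bounded fibers $X_y$, and let $Y=\{y:X_y\ne\emptyset\}$. There exist a constant $C$, a semialgebraic map $\xi:Y\times\R^l\to\R^b$ with $\xi(y,\tau)\in X_y$, and sets $T_k\subset\R^l$ with at most $Ck^C$ elements, such that
\begin{equation}\label{3.1}
\sup_{X_y}|P|\le C\max_{\tau\in T_k}|P(\xi(y,\tau))|
\end{equation}
for all $y\in Y$, all $k\ge1$ and all complex valued polynomials $P$ on $\R^b$ of degree $\le k$.
\end{Pro}
\begin{proof}
The statement is trivial when each fiber is a point. It also passes to finite unions: add the index of the piece to $\tau$, and use a fixed selection from $X_y$ when that piece has empty fiber. So we may cut $X$ into finitely many semialgebraic pieces whenever we wish.

\smallskip\noindent
\underline{The case of arcs.} Suppose that $X_y$ is the image of a bounded open interval under a continuous map $\psi$, which depends semialgebraically on $y$ and on the variable $x$ of the interval. Each component of $\psi$ is a root of a nonzero squarefree polynomial $p_j(x,\cdot)$ of bounded degree, which we select semialgebraically in $y$. Let $Z\subset\C$ be the set of zeros of the leading coefficients and the discriminants of the $p_j$. Its cardinality is bounded. Outside $Z$, the map $\psi$ continues analytically along every path and has at most $N$ determinations, with $N$ independent of $y$.

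Cut the interval at the real parts of the points of $Z$, and then cut each piece at its midpoint. After a substitution $u=\pm(x-x_0)$, we are reduced to the case
$$X_y=\psi((0,U)),\qquad Z\cap\{0<\Re u<2U\}=\emptyset.$$
Let $0=\rho_0<\rho_1<\dots<\rho_e=U$, where $\rho_1,\dots,\rho_{e-1}$ are the moduli of points of $Z$ that lie in $(0,U)$. We may assume that $e$ does not depend on $y$. Put $f=P\circ\psi$ and normalize so that $\sup_{(0,U)}|f|=1$.

We claim first that
\begin{equation}\label{3.2}
|uf'(u)|\le C_2k^2\qquad\text{for }0<u<U.
\end{equation}
Indeed, $\psi$ is holomorphic on $\{|v-u|<u\}$. Lemma~\ref{l3.1} with $I=[u/2,u]$ gives $|f|\le e^{Ck}$ for $|v-u|\le u/2$. Hence the Taylor polynomial of $f$ at $u$, of some degree $O(k)$, differs from $f$ by at most $1$ for $|v-u|\le u/4$. It is therefore bounded by $2$ on $[3u/4,u]$, and Markov's inequality yields \eqref{3.2}.

Next, consider the annulus $\rho_{i-1}<|v|<\rho_i$, which does not meet $Z$. There $f$ has an expansion $\sum_{j\in\mathbb Z}a_jv^{j/q}$ with $q\le N$. Let $u>0$ satisfy $2\rho_{i-1}\le u\le\rho_i/2$. We apply Lemma~\ref{l3.1} successively to a bounded number of discs of radius $u/2$, centered on the circle $|v|=u$ and going $q$ times around it. The first one is centered at $u$, with $I=[3u/4,u]$. We obtain $|f|\le e^{Ck}$ on this circle for all the determinations in question, and hence $|a_j|u^{j/q}\le e^{Ck}$. Use this with $u=\rho_i/2$ for $j>0$. For $j<0$ use it with $u=2\rho_{i-1}$, or let $u\to0$ if $i=1$. For a large integer $E$, independent of $y$ and $k$, it follows that
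\begin{equation}\label{3.3}
|f(u)-a_0|\le 2e^{Ck}\sum_{j\ge1}(2e^{-Ek})^{j/N}\le\tfrac18\qquad\text{if }\rho_{i-1}e^{Ek}<u\le\rho_ie^{-Ek}.
\end{equation}

By \eqref{3.3}, every value of $f$ on $(0,U)$ is within $\frac14$ of a value $f(u)$ with $u\in(0,U)$ and $|\log(u/\rho_i)|\le Ek$ for some $i\ge1$. Let $L=\lceil4C_2\rceil k^2$. By \eqref{3.2}, $f(u)$ is in turn within $\frac14$ of $f(\rho_ie^{j/L})$, for some integer $j$ with $|j|\le EkL$ and $\rho_ie^{j/L}\le u$. Define $\xi(y,i,\tau)=\psi(\rho_i\tau)$ if $i\in\{1,\dots,e\}$ and $0<\rho_i\tau<U$, and $\xi=\psi(U/2)$ otherwise. Then \eqref{3.1} holds with constant $2$ for the $O(k^3)$ parameters $(i,e^{j/L})$.

\smallskip\noindent
\underline{The general case.} We argue by induction on the largest dimension $e$ of a fiber, with any number of parameters. We may assume that $X$ is a cell and that $e\ge1$. Freezing the first $e-1$ free coordinates $x'$ of the fiber divides $X_y$ into arcs. The previous case, with parameter $(y,x')$, gives a map $\xi_1(y,x',\tau)$ and sets $T_k$ such that
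$$\sup_{X_y}|P|\le C\max_{\tau\in T_k}\ \sup_{x'}|P(\xi_1(y,x',\tau))|.$$
For fixed $(y,\tau)$, the points $\xi_1(y,x',\tau)$ form a subset of $X_y$ of dimension $\le e-1$. Apply the induction hypothesis to this family, with parameter $(y,\tau)$, and take the product of the two finite sets.
\end{proof}

We denote by $c_k(h)$ the $k$-th Taylor coefficient at $0$ of a function $h$ of one variable.

\begin{Pro}\label{p3.3}
Let $\cS\subset\R^a\times\cP_d$ be semialgebraic with bounded fibers $\cS_y$. There is $C=C(\cS)$ with the following property. Fix $y$ and $\frac12\le\alpha<\beta\le1$. Let $G$ be holomorphic on an open set $\Omega$ which contains $\gamma(\bar\Delta)$ for all $\gamma\in\cS_y$. Then there is a Borel function $g:\C^n\to[0,\infty]$ such that
\begin{equation}\label{3.4}
\sum_{k\ge1}\alpha^k|c_k(G\circ\gamma)|\le g(\gamma(0))\qquad\text{for all }\gamma\in\cS_y,
\end{equation}
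and
\begin{equation}\label{3.5}
\int g^2\omega\,dV\le C(\beta-\alpha)^{-C}\int_\Omega|G|^2W\,dV
\end{equation}
for all Borel functions $\omega,W\ge0$ which satisfy $\omega(\gamma(0))\le W(\gamma(t))$ whenever $\gamma\in\cS_y$ and $|t|\le\beta$.
\end{Pro}
\begin{proof}
Let $Y$ be the set of centers $\gamma(0)$ of the discs in $\cS_y$, and put $g=0$ outside $Y$. Apply Proposition~\ref{p3.2} to the sets $\{\gamma\in\cS_y:\gamma(0)=z\}$, with parameter $(y,z)$. We obtain discs $\gamma_{z,\tau}\in\cS_y$ with center $z$, which are semialgebraic in $(y,z,\tau)$. For fixed $z$, the coefficient $c_k(G\circ\gamma)$ is a polynomial of degree $\le k$ in the coefficients of $\gamma$. Therefore
\begin{equation}\label{3.6}
|c_k(G\circ\gamma)|\le C\max_{\tau\in T_k}|c_k(G\circ\gamma_{z,\tau})|\qquad\text{if }\gamma\in\cS_y,\ \gamma(0)=z.
\end{equation}

Fix $\tau$. The map $z\mapsto\gamma_{z,\tau}$ is $C^1$ on an open subset $Y_\tau$ of $\C^n$, contained in $Y$, such that $Y\setminus Y_\tau$ has measure zero. For $z\in Y_\tau$, let $J(z,t)$ be the real Jacobian of $z\mapsto\gamma_{z,\tau}(t)$. It is a polynomial of degree $\le2nd$ in $(t,\bar t)$, and $J(z,0)=1$. On each ray from the origin it has the form $\prod_{i=1}^{2nd}(1-b_i|t|)$ with $b_i\in\C$. The integrals $\int_0^1|1-bx|^{-1/2}dx$ are bounded uniformly in $b\in\C$. So H\"older's inequality gives
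\begin{equation}\label{3.7}
\int_\Delta|J(z,t)|^{-\kappa}dA(t)\le C,\qquad\kappa=\frac1{4nd}.
\end{equation}

Put $h=G\circ\gamma_{z,\tau}$, $\eta=\beta-\alpha$, $\alpha'=(\alpha+\beta)/2$ and
$$I_\tau(z)=\int_{|t|<\beta}|h(t)|^2|J(z,t)|\,dA(t).$$
Since $|h|^\kappa$ is subharmonic, H\"older's inequality and \eqref{3.7} yield
$$
\sup_{|t|\le\alpha'}|h|^\kappa\lesssim\eta^{-2}\int_{|t|<\beta}|h|^\kappa\le\eta^{-2}I_\tau^{\kappa/2}\Big(\int_\Delta|J|^{-\frac\kappa{2-\kappa}}\Big)^{1-\kappa/2}\lesssim\eta^{-2}I_\tau^{\kappa/2}.
$$
Thus $|c_k(h)|\le C\eta^{-C}(\alpha')^{-k}I_\tau^{1/2}$. Put $I_\tau=\infty$ on $Y\setminus Y_\tau$. As $\alpha/\alpha'\le1-\eta/2$, we see from \eqref{3.6} that \eqref{3.4} holds with
$$
g=C\eta^{-C}\sum_{k\ge1}(1-\eta/2)^k\Big(\sum_{\tau\in T_k}I_\tau\Big)^{1/2}\quad\text{on }Y.
$$

Now consider the equation $\gamma_{z,\tau}(t)=w$ for $z$. Each solution in $Y_\tau$ with $J(z,t)\ne0$ is an isolated point of the set of all solutions. These sets form a semialgebraic family with parameter $(y,\tau,t,w)$, so the number of their isolated points is uniformly bounded. By the area formula,
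$$
\int_YI_\tau\,\omega\,dV\le\int_{|t|<\beta}\int_{Y_\tau}(|G|^2W)(\gamma_{z,\tau}(t))\,|J(z,t)|\,dV(z)\,dA(t)\le C\int_\Omega|G|^2W\,dV.
$$
Minkowski's inequality and the bound $\sum_k(1-\eta/2)^kk^C\lesssim\eta^{-C-1}$ now give \eqref{3.5}.
\end{proof}

We pass to a smooth boundary by Taylor approximation on dyadic strips. Let $D(s_0)=\{z\in D:\delta(z)\le s_0\}$.

\begin{Thm}\label{t3.4}
Fix an integer $N\ge1$ and let $s_0$ be small, depending on $N$. There is a constant $C$ such that, for $\frac12\le\alpha<\beta\le1$ and $G$ holomorphic on $D$, there exists a Borel function $g$ on $D(s_0)$ with the following properties.

\noindent(i) If $z\in D(s_0)$, $\gamma\in\cD(z)$ and $\mu_r(\gamma)\ge\delta(z)^N$, then $\sum_{k\ge1}\alpha^k|c_k(G\circ\gamma)|\le g(z)$.

\noindent(ii) Let $\omega,W\ge0$ be Borel functions with $\omega(z)\le W(\gamma(t))$ for all $z\in D(s_0)$, $\gamma\in\cD(z)$ and $|t|\le\beta$. Then
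$$\int_{D(s_0)}g^2\omega\,dV\le C(\beta-\alpha)^{-C}\int_D|G|^2W\,dV.$$
\end{Thm}
\begin{proof}
For $\lambda=2^{-j}s_0$, $j\ge0$, let $\Sigma_\lambda=\{\lambda/2<\delta\le\lambda\}$. Partition $\C^n$ into cubes $Q$ of side $\lambda^{1/m}$, and let $Q^*$ be the concentric closed cube with side $2A+1$ times as long. For $z\in Q\cap\Sigma_\lambda$, the discs of $\cD(z)$ lie in
$$E_{\lambda,Q}=Q^*\cap\{\lambda/2A\le\delta\le A\lambda\}.$$
These sets have bounded overlap as $\lambda$ and $Q$ vary.

Let $T$ be the Taylor polynomial of $r$ of degree $m(N+1)$ at the center of $Q$, and let $\theta=\frac12(\lambda/2)^N$. We have $|r-T|\lesssim\lambda^{N+1}$ on $Q^*$. So for $s_0$ small, $|\mu_r(\gamma)-\mu_T(\gamma)|<\theta$ for every disc in $Q^*$. Define
$$\cS_{T,Q^*,\theta}=\{\gamma\in\cP_d:\ \gamma(\bar\Delta)\subset Q^*,\ \mu_T(\gamma)\ge\theta\}.$$
These sets are fibers of one semialgebraic set, whose parameters are the coefficients of $T$, the cube and $\theta$. Each disc in $\cS_{T,Q^*,\theta}$ has $\mu_r(\gamma)>0$, so it lies in $D$ and belongs to $\cD(\gamma(0))$. Conversely, a disc as in (i) with center in $Q\cap\Sigma_\lambda$ has $\mu_r(\gamma)\ge2\theta$, so it belongs to $\cS_{T,Q^*,\theta}$.

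Define $g$ on $Q\cap\Sigma_\lambda$ by Proposition~\ref{p3.3}. Then (i) holds. To get (ii), apply \eqref{3.5} to $\omega\mathbf 1_{Q\cap\Sigma_\lambda}$ and $W\mathbf 1_{E_{\lambda,Q}}$, and sum over $\lambda$ and $Q$.
\end{proof}

\section{Proof of Theorem~\ref{t1.1}}
If $p>2$, we can apply \eqref{1.1} to a power $F^j\in H^{p/j}$, and the existence of limits follows from $H^p\subset H^2$. So we assume that $0<p\le2$ and $\|F\|_p=1$. We use the following classical facts \cite{S72}. First,
\begin{equation}\label{4.1}
|F|+\delta|\nabla F|\lesssim\delta^{-2n/p}\quad\text{on }D.
\end{equation}
Second, $F^*(\zeta)=\sup_{0<s<s_*}|F(\zeta^s)|$ satisfies $\int(F^*)^pdS\lesssim1$, and $\lim_{s\to0}F(\zeta^s)$ exists almost everywhere. Third,
\begin{equation}\label{4.2}
\int_D\delta\,|F|^{p-2}|\nabla F|^2dV\lesssim1.
\end{equation}
The last inequality follows from the Riesz decomposition of $|F|^p$, since the Green function of $D$ with a fixed pole is $\gtrsim\delta$.

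Fix an integer $N\ge3+2n/p$, and take $s_0<\min\{s_*,2^{-N-2}\}$ so small that Lemma~\ref{l2.3} and Theorem~\ref{t3.4} apply. Let $\frac12\le\alpha<\beta\le1$. Let $g$ be the sum of the functions given by Theorem~\ref{t3.4} for $G=\partial F/\partial z_j$, $j=1,\dots,n$.

\begin{Lem}\label{l4.1}
There is $c>0$ such that, for $s\le s_0/2$, $\gamma\in\cD(\zeta^s)$ and $|t|\le\alpha$,
\begin{equation}\label{4.3}
|F(\gamma(t))-F(\zeta^s)|\lesssim s^c+\Big(\int_s^{s_0}\Big(\frac s\sigma\Big)^c\,\sigma\,g(\zeta^\sigma)^2d\sigma\Big)^{1/2}.
\end{equation}
The constant does not depend on $\alpha$ or $\beta$.
\end{Lem}
\begin{proof}
Take $\gamma_\sigma$, $R$ and $c\le1$ from Lemma~\ref{l2.3}. For $s\le\sigma\le s_0$ put
$$\Psi(\sigma)=F(\gamma(t)-(\sigma-s)\nu)-F(\zeta^\sigma)=F(\gamma_\sigma(t/R))-F(\gamma_\sigma(0)).$$
We have to estimate $\Psi(s)$. By \eqref{4.1}, $F\circ\gamma_{s_0}$ is bounded on $\bar\Delta$. So the Schwarz lemma gives $|\Psi(s_0)|\lesssim s^c$.

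Let $s'=s+s^{N-1}$. On $[s,s']$ we have $|\Psi'|\lesssim s^{-1-2n/p}$ by \eqref{4.1}, and hence $|\Psi(s)-\Psi(s')|\lesssim s$.

For $\sigma\in[s',s_0]$ we have $\mu_r(\gamma_\sigma)\ge(\sigma-s)/4\ge\sigma^N$, as one sees by treating $\sigma\le2s$ and $\sigma>2s$ separately. Thus Theorem~\ref{t3.4}(i) applies to $\gamma_\sigma$, and
$$
|\Psi'(\sigma)|\le\sum_{j=1}^n\sum_{k\ge1}\Big(\frac\alpha R\Big)^k\Big|c_k\Big(\frac{\partial F}{\partial z_j}\circ\gamma_\sigma\Big)\Big|\le\frac{g(\zeta^\sigma)}R\lesssim\Big(\frac s\sigma\Big)^cg(\zeta^\sigma).
$$
Now integrate, and use the Cauchy--Schwarz inequality together with $\int_s^\infty(s/\sigma)^c\,d\sigma/\sigma=1/c$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{t1.1}.}
For $0<\epsilon<s_0$ define
$$
M_\alpha(\zeta)=\sup\{|F(\gamma(t))|:\ \epsilon\le s\le s_0,\ \gamma\in\cD(\zeta^s),\ |t|\le\alpha\}.
$$
This function is upper semicontinuous. It is bounded by \eqref{4.1}, also for $\alpha=1$, with a bound depending on $\epsilon$. It is positive, because the points $\gamma(t)$ fill a neighborhood of $\zeta^s$. The discs with $s>s_0/2$ lie in a fixed compact subset of $D$. So Lemma~\ref{l4.1} gives
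\begin{equation}\label{4.4}
M_\alpha\lesssim1+F^*+H,\qquad H(\zeta)^2:=\int_\epsilon^{s_0}\sigma\,g(\zeta^\sigma)^2d\sigma.
\end{equation}

We apply Theorem~\ref{t3.4}(ii) with
$$
\omega(\zeta^\sigma)=\sigma\,M_\beta(\zeta)^{p-2}\,\mathbf 1_{\{\sigma\ge\epsilon\}},\qquad W=A\,\delta\,|F|^{p-2}.
$$
The hypothesis holds because $p\le2$ and because, for $\sigma\ge\epsilon$, $\gamma\in\cD(\zeta^\sigma)$ and $|t|\le\beta$, we have $\delta(\gamma(t))\ge\sigma/A$ and $|F(\gamma(t))|\le M_\beta(\zeta)$. The volume element on $D(s_0)$ is comparable to $d\sigma\,dS$. In view of \eqref{4.2}, we obtain
\begin{equation}\label{4.5}
\int_{\partial D}H^2M_\beta^{p-2}\,dS\le C(\beta-\alpha)^{-C}.
\end{equation}

Write $x_\alpha=\int M_\alpha^p\,dS$. By H\"older's inequality,
$$\int H^p\,dS\le\Big(\int H^2M_\beta^{p-2}\,dS\Big)^{p/2}x_\beta^{1-p/2}.$$
Together with \eqref{4.4} and \eqref{4.5}, this yields
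\begin{equation}\label{4.6}
1+x_\alpha\le C(\beta-\alpha)^{-C}(1+x_\beta)^{1-p/2},
\end{equation}
with $C$ independent of $\epsilon$, $\alpha$ and $\beta$.

We remove the larger aperture by iteration, in the manner of \cite{FS72}. Put $\alpha_j=1-2^{-j}(1-\alpha_0)$ and $y_j=\log(1+x_{\alpha_j})$. By \eqref{4.6},
$$y_j\le C(j+1)+(1-p/2)\,y_{j+1}.$$
For fixed $\epsilon$ the sequence $y_j$ is bounded. Therefore
$$y_0\le C\sum_{j\ge0}(j+1)(1-p/2)^j,$$
and this bound is independent of $\epsilon$ and $F$.

Let $\epsilon\to0$ and use monotone convergence. By Lemma~\ref{l2.2}, the limit of $M_{\alpha_0}(\zeta)$ bounds $|F|$ on $\Gamma_m(\zeta)$ outside a fixed compact subset of $D$. On that compact set we use \eqref{4.1}. This proves \eqref{1.1}.

It remains to prove the existence of limits. Take $\alpha=\alpha_0$ and $\beta=\alpha_1$. The iteration started at $j=1$ shows that $\lim_{\epsilon\to0}M_\beta$ is finite almost everywhere. Then \eqref{4.5} and Fatou's lemma give
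$$\int_0^{s_0}\sigma\,g(\zeta^\sigma)^2d\sigma<\infty\qquad\text{for almost every }\zeta.$$
At such $\zeta$, the right side of \eqref{4.3} tends to $0$ with $s$, by dominated convergence. By Lemma~\ref{l2.2}, the limit of $F$ within $\Gamma_m(\zeta)$ then exists whenever the limit along the normal does. \qed

\section{Proof of Theorem~\ref{t1.2}}
It suffices to find $\epsilon>0$ such that, for $s$ small and $\gamma\in\cP_m$ with $\gamma(0)=\zeta\in\partial D$,
\begin{equation}\label{5.1}
|r\circ\gamma|\le s\text{ on }\bar\Delta\qquad\Longrightarrow\qquad|\gamma-\zeta|\lesssim s^\epsilon\text{ on }\bar\Delta.
\end{equation}
Indeed, the regions defined by \eqref{1.2} alone are then contained in $\Gamma_{m'}(\zeta)$ for some $m'$ independent of $\zeta$. For $s$ small, the discs in \eqref{5.1} stay in a thin neighborhood of $\partial D$, so their coefficients are bounded.

\smallskip\noindent
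\underline{The pseudoconvex case of finite type.} We use the following theorem of Cho \cite{Ch92}, which rests on the plurisubharmonic weights of Catlin \cite{C87}: for some $\epsilon>0$, the Kobayashi metric of $D$ satisfies $k_D(z,X)\gtrsim|X|\,\delta(z)^{-\epsilon}$.

Since the coefficients of $\gamma$ are bounded, there is a constant $0<\rho<1$ with $|\gamma(\rho t)-\zeta|\le\rho_0/2$ for $|t|\le1$. By \eqref{2.1}, the disc $\tilde\gamma(t)=\gamma(\rho t)-3s\nu$ lies in $D$ and satisfies $\delta\circ\tilde\gamma\le4s$. Hence $|\tilde\gamma'(t)|\lesssim s^\epsilon$ for $|t|\le\frac12$. It follows that the coefficients of the polynomial $\gamma-\zeta$ are $O(s^\epsilon)$, which is \eqref{5.1}.

\smallskip\noindent
\underline{The real analytic case.} For $c$ small, $r$ is real analytic near $\{|r|\le c\}$. The discs $\gamma\in\cP_m$ with $|r\circ\gamma|\le c$ on $\bar\Delta$ form a compact subanalytic set. On this set the functions
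$$u(\gamma)=\max_{\bar\Delta}|r\circ\gamma|,\qquad v(\gamma)=\max_{\bar\Delta}|\gamma-\gamma(0)|$$
are continuous and subanalytic. A compact real analytic subset of $\C^n$ contains no germ of a complex curve \cite{DF78}, so $u=0$ implies $v=0$. The \L ojasiewicz inequality \cite{BM88} gives $v\lesssim u^\epsilon$ for some $\epsilon>0$, which is \eqref{5.1}. \qed

\section{Proof of Theorem~\ref{t1.3}}
Write $\varphi=|z_1|^{12}+|z_1^2z_2|^2+|z_2|^{12}$. For a large integer $L$, put $\tau=L^{-1/12}$ and $F=z_1z_3^L$.

We first bound the norm of $F$. On $\partial D$ we have $|z_3|^{2L}=(1-\varphi)^L$, and the part where $\varphi\ge\frac12$ contributes $O(2^{-L})$. On the rest, $dS$ is comparable to $dV(z_1,z_2)\,d(\arg z_3)$. Substitute $z_j=\tau x_j$ for $j=1,2$ and integrate first in $x_2$. We get
\begin{equation}\label{6.1}
\begin{split}
\|F\|_2^2&\lesssim2^{-L}+\tau^6\int_{\C^2}|x_1|^2\exp\big(-|x_1|^{12}-|x_2|^{12}-\tau^{-6}|x_1|^4|x_2|^2\big)\,dV\\
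&\lesssim2^{-L}+\tau^6\int_\C|x_1|^2\min\{1,\tau^6|x_1|^{-4}\}\,e^{-|x_1|^{12}}dA\ \lesssim\ \tau^{12}\log(1/\tau).
\end{split}
\end{equation}

Next we bound the maximal function from below on
$$E=\{\zeta\in\partial D:\ \tau^2/2<|\zeta_1|<\tau^2,\ |\zeta_2|<\tau^2/2\},\qquad S(E)\gtrsim\tau^8.$$
On $E$ the normal has components $\nu_j=\kappa_j\zeta_j$ with $\kappa_j\ge0$. As $L\to\infty$, we have $\kappa_1,\kappa_2\to0$ and $\kappa_3\to1$ uniformly. Hence, for $L$ large, the point $z=\zeta-\nu/L$ satisfies
$$\tau^2/4\le|z_1|\le\tau^2,\qquad|z_2|\le\tau^2/2,\qquad 1-3/L\le|z_3|^2\le1-1/L.$$
Consider the disc
$$\gamma(t)=(z_1\tau^{-t/2},\,z_2\tau^{t},\,z_3),\qquad t\in\Delta.$$
Along it $z_1^2z_2$ is constant, and
$$\varphi\circ\gamma\le\tau^{18}+\tfrac14\tau^{12}+2^{-12}\tau^{12}\le\frac1{2L}.$$
So $\gamma$ lies in $D$. In fact $\delta\circ\gamma$ is comparable to $1/L$, and the diameter of the disc is $O(L^{-1/12})$. Thus $\gamma$ meets all the requirements imposed on the discs of Section 2, except that of being a polynomial of bounded degree.

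We have $\gamma(\alpha)\in\Lambda_\alpha(\zeta)$ and $|F(\gamma(\alpha))|\gtrsim\tau^{2-\alpha/2}$. Therefore
$$\int_{\partial D}\ \sup_{\Lambda_\alpha(\zeta)}|F|^2\,dS\gtrsim\tau^{12-\alpha}.$$
Comparing with \eqref{6.1} and letting $L\to\infty$, we see that \eqref{1.1} fails. Finally, $\Lambda_\alpha(\zeta)$ lies within Kobayashi distance $\tanh^{-1}\alpha$ of the normal, and $\alpha$ is arbitrary. This gives the last assertion. \qed

\end{document}
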